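\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A short proof of the greedy guarantee for\\ the expanding search problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A searcher grows a tree from the root of an edge-weighted graph and wants to reach a randomly located target as early as possible in expectation. Hermans, Leus, and Matuschke proved that repeatedly searching a subtree whose density is within a factor $\alpha$ of the maximum costs at most $4\alpha$ times the optimum, and that $\alpha=2$ is attainable in polynomial time. We give short proofs of both facts. For the first, we bound an upper estimate of the greedy cost by half of itself plus $2\alpha$ times the optimum, without prices or histograms. For the second, a brief induction replaces the primal-dual algorithm of Goemans and Williamson. The resulting proof of an $8$-approximation is self-contained.
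\end{abstract}

\section{Introduction}

When a crew digs tunnels or clears blocked roads, nearly all of its time goes into opening new ground. The \emph{expanding search} model of \citet{alpern2013} captures this by charging only for the first traversal of an edge. Given a probability distribution for the location of a target, the task is to open edges in an order that minimizes the expected time until the target is reached.

A natural rule is to search next a subtree that offers the most probability per unit of length, that is, a subtree of maximum \emph{density}. The main approximation theorem of \citet[Theorem~2]{hermans2019} states that this greedy rule has ratio $4\alpha$ if the maximum density is approximated within a factor $\alpha$. They also achieve $\alpha=2$, and so obtain the first constant-factor approximation for the problem.

\paragraph{Contribution and main findings.}
We reprove the $4\alpha$ guarantee for the same algorithm, for every $\alpha\geq 1$ and every density subroutine (Theorem~\ref{th:greedy}). The original proof assigns a price to each iteration, arranges the prices in a histogram, and shows that a shrunken and shifted copy fits inside a histogram of the optimum. We instead compare the greedy search at time $L$ with the optimal search at time $L/(2\alpha)$. Each vertex that the greedy search is still missing either has or has not been found by the optimal search. Summing over the two cases gives
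\[
C\leq \tfrac12\,C+2\alpha\,\mathrm{OPT},
\]
where $C$ is an upper bound on the greedy cost, and the theorem follows.

We also shorten the route to $\alpha=2$ (Proposition~\ref{prop:mdsp}). The original argument relies on the prize-collecting Steiner tree theorem of \citet{goemans1995}. We prove the inequality that is needed by an induction in which every step removes one vertex. It uses no linear program, dual solution, or pruning phase. Together, the two parts give an $8$-approximation in strongly polynomial time (Corollary~\ref{cor:eight}).

\paragraph{Related work.}
The expanding search problem is NP-hard \citep{averbakh2012}, but it can be solved efficiently on trees \citep{alpern2013}. \citet{griesbach2023} improved the ratio from $8$ to $2\mathrm{e}+\varepsilon$ with a different algorithm, built on a $2$-approximation for the $k$-MST problem. Our aim is a simpler proof, and we do not improve the ratio.

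The histogram argument is due to \citet{feige2004}, who used it for min-sum set cover. \citet{happach2020} extended it to a general class of ordering problems that includes expanding search, and it remains in use \citep[e.g.,][]{szyfelbein2026}. The idea of comparing a greedy algorithm with the optimum at a scaled time also has precedents. \citet{im2011} make such a comparison at geometrically spaced times. \citet{althani2022}, whose analysis is the closest to ours, make it at all times and recover the factor four for min-sum set cover. They bound the integral of a greedy score over every suffix of the time axis and then evaluate a double integral. Our proof needs neither the score nor the suffix bounds. Its last step, absorbing a fraction of the cost into the left-hand side, is familiar from smoothness arguments in game theory \citep{roughgarden2015}.

The statement of our Lemma~\ref{lem:walk} is known. \citet{chaudhuri2003} obtained a guarantee of this kind by primal-dual methods, and \citet{dezfuli2021} proved a more general version for directed graphs. We take the three operations of our induction (subtracting, contracting, and shortcutting) from the latter paper. There, each vertex has its own amount subtracted from its incoming arcs, which leads to arborescences and directed cycles. We subtract one common amount everywhere, in the style of the local ratio technique \citep{baryehuda2004}. The graph then stays undirected, and a single edge of length zero can be contracted at once. The bisection that turns the lemma into a density algorithm follows \citet{hermans2019}, with a narrower starting interval.

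\paragraph{Overview.}
Section~\ref{sec:problem} fixes notation. Section~\ref{sec:mdsp} treats the density subproblem and Section~\ref{sec:greedy} the greedy algorithm. The proof of Theorem~\ref{th:greedy} does not use the results of Section~\ref{sec:mdsp}. Section~\ref{sec:discussion} contains closing remarks.

\section{Problem statement}\label{sec:problem}

An instance consists of a connected graph $G=(V,E)$ with a root $r$ and $n$ other vertices, edge lengths $\lambda_e>0$, and vertex probabilities $p_v\geq 0$ with $p_r=0$. We write $p(\cdot)$ for the total probability of a vertex set or subgraph, and $\lambda(\cdot)$ for the total length of a subgraph. The subtrees of $G$ that contain $r$ form the set $\mathcal{T}(G)$.

An \emph{expanding search} $\sigma$ lists the edges of a spanning tree in such an order that every prefix forms a tree in $\mathcal{T}(G)$. It reaches vertex $v$ at time $\lambda(\sigma,v)$, the length of the shortest prefix that contains $v$, with $\lambda(\sigma,r)=0$. Its \emph{search cost} is
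\[
c(\sigma)=\sum_{v\in V}p_v\,\lambda(\sigma,v),
\]
and $\sigma^\star$ denotes a search of minimum cost.

The \emph{density} of a tree $T\in\mathcal{T}(G)$ with at least one edge is $\rho(T)=p(T)/\lambda(T)$. In the \emph{maximum density subtree problem} (MDSP) we look for a tree $T^\star$ of largest density $\rho^\star$. A $1/\alpha$-approximation algorithm returns a tree of density at least $\rho^\star/\alpha$. For the MDSP we only assume that $p(V)>0$, since the probabilities that remain during a search need not sum to one.

\section{Approximation algorithm}\label{sec:approx}

\subsection{The maximum density subtree problem}\label{sec:mdsp}

Define the \emph{profit} of a tree or walk $H$ as $p(H)-\lambda(H)$. A walk collects the weight $p_v$ of each visited vertex once, but pays for every traversal of an edge. For the sake of the induction, the next lemma allows arbitrary non-negative lengths and vertex weights, also at the root.

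\begin{lemma}\label{lem:walk}
With $O(n^3)$ arithmetic operations, one can find a tree $T\in\mathcal{T}(G)$ whose profit is at least that of every walk starting at $r$.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$, return the root. Otherwise, let $\delta$ be the smallest of all edge lengths and non-root weights, and subtract $\delta$ from each of these numbers. A tree with $k$ non-root vertices has exactly $k$ edges, so its profit does not change. A walk from $r$ that visits $k$ non-root vertices takes at least $k$ steps, so its profit does not decrease. It therefore suffices to treat the new instance, where one of the following reductions applies.
\begin{enumerate}
\item[(a)] Some edge has length zero. Contract it, and give the merged vertex the sum of the two weights. The merged vertex is the root if one of the two ends was.
\item[(b)] Some vertex $v\neq r$ has weight zero. Delete it, and join every two of its neighbors $u,w$ by a new edge of length $\lambda_{\{u,v\}}+\lambda_{\{v,w\}}$.
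\end{enumerate}
Apply one reduction and keep only a shortest edge among parallel ones. This gives a connected graph $G'$ with one vertex fewer.

Every walk from the root in $G$ yields one in $G'$ with at least the same profit. In case~(a), take its image. In case~(b), drop a final step into $v$, and replace each passage $u,v,w$ by the edge $\{u,w\}$, or by staying at $u$ if $u=w$. Hence the tree $T'\in\mathcal{T}(G')$ given by induction has at least the profit of every walk from $r$ in $G$.

Now undo the reduction in $T'$. In case~(a), restore the edge of length zero if $T'$ contains the merged vertex. In case~(b), replace each new edge by the two edges that define it. We obtain a connected subgraph of $G$ that contains $r$ and has the same weight as $T'$ and no greater length. Any spanning tree of this subgraph can serve as $T$. Each of the $n$ levels of the recursion takes $O(n^2)$ operations.
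\end{proof}

The recursion only adds, subtracts, and compares, and each level at most doubles the largest number. On rational input, all numbers thus have polynomial size.

Put $\gamma=2-1/n$. A longest edge of $T^\star$ has length at least $\lambda(T^\star)/n$. Traverse $T^\star$ depth-first from $r$, always leaving the branch with this edge for last, and stop once all vertices have been visited. This walk uses the longest edge once and every other edge at most twice, so its length is at most $\gamma\lambda(T^\star)$. For any $\rho>0$, Lemma~\ref{lem:walk} with lengths $(\rho\lambda_e)_{e\in E}$ therefore gives a tree $T$ with
\begin{equation}\label{eq:test}
p(T)-\rho\lambda(T)\;\geq\;p(T^\star)-\gamma\rho\lambda(T^\star).
\end{equation}
If the left-hand side is positive, then $\rho(T)>\rho$. If it is not, then $\rho^\star\leq\gamma\rho$. This test drives the following \emph{parametric search}, where $d_v$ denotes the distance from $r$ to $v$.

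\begin{enumerate}
\item Let $v\neq r$ maximize $p_v/d_v$, and call this maximum $\rho_0$. Let $T^{\mathrm{s}}$ be a shortest path from $r$ to $v$, and set $a\gets\rho_0$ and $b\gets n\rho_0$.
\item While $b-a>\rho_0/(2n)$, do
  \begin{enumerate}
  \item set $\rho\gets(a+b)/2$ and compute a tree $T$ that satisfies~\eqref{eq:test};
  \item if $p(T)>\rho\lambda(T)$, set $a\gets\rho$ and $T^{\mathrm{s}}\gets T$; otherwise set $b\gets\rho$.
  \end{enumerate}
\item Output $T^{\mathrm{s}}$.
\end{enumerate}

\begin{proposition}\label{prop:mdsp}
The parametric search makes $O(\log n)$ tests and returns a tree with $\rho(T^{\mathrm{s}})\geq\rho^\star/2$.
\end{proposition}

\begin{proof}
Every non-root vertex $u$ of $T^\star$ has $p_u\leq\rho_0d_u\leq\rho_0\lambda(T^\star)$, so $\rho^\star\leq n\rho_0$. The inequalities $\rho_0\leq a\leq\rho(T^{\mathrm{s}})$ and $\rho^\star\leq\gamma b$ thus hold initially, and each test preserves them. The loop ends after at most $\lceil\log_2(2n^2)\rceil$ halvings, and then
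\[
\rho^\star\leq\gamma b\leq\Bigl(2-\frac1n\Bigr)\Bigl(1+\frac1{2n}\Bigr)a\leq2\rho(T^{\mathrm{s}}).\qedhere
\]
\end{proof}

\subsection{Greedy algorithm for the expanding search problem}\label{sec:greedy}

For a set $S\subseteq V$ with $r\in S$, the graph $G/S$ arises by merging $S$ into a root of probability zero, deleting loops, and keeping a shortest edge among parallel ones. Its edges are identified with the edges of $G$ from which they come. The \emph{greedy algorithm} of \citet{hermans2019} builds a search $\sigma^{\mathrm{g}}$ as follows.

\begin{enumerate}
\item Set $S\gets\{r\}$.
\item While $p(V\setminus S)>0$, do
  \begin{enumerate}
  \item run an approximation algorithm for the MDSP on $G/S$;
  \item search the resulting tree in any expanding order, and add its vertices to~$S$.
  \end{enumerate}
\item Visit the remaining vertices, which have probability zero, in any expanding order.
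\end{enumerate}

\begin{theorem}\label{th:greedy}
If the greedy algorithm uses a $1/\alpha$-approximation algorithm for the MDSP, then $c(\sigma^{\mathrm{g}})\leq4\alpha\,c(\sigma^\star)$.
\end{theorem}

\begin{proof}
Let the tree of iteration $i=1,\ldots,m$ have length $\ell_i$ and probability $q_i$, and let $R_i$ be the set of vertices that are unvisited when this iteration starts. The iteration ends at time $L_i=\ell_1+\cdots+\ell_i$, and $p(R_i)=q_i+\cdots+q_m$. Hence
\[
c(\sigma^{\mathrm{g}})\leq C:=\sum_i q_iL_i=\sum_i\ell_i\,p(R_i).
\]

Let $O_i$ be the set of vertices that $\sigma^\star$ reaches by time $L_i/(2\alpha)$. A prefix of $\sigma^\star$ spans $O_i$. Contracting $V\setminus R_i$ and taking a spanning tree of the image of this prefix gives a candidate tree for iteration $i$, with probability $p(R_i\cap O_i)$ and length at most $L_i/(2\alpha)$. No candidate has density above $\alpha q_i/\ell_i$, so
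\[
\ell_i\,p(R_i\cap O_i)\leq\tfrac12\,q_iL_i.
\]

Next, $v\notin O_i$ means that $L_i<2\alpha\lambda(\sigma^\star,v)$. For fixed $v$, the indices $i$ with this property form an initial segment, so their lengths $\ell_i$ sum to at most $2\alpha\lambda(\sigma^\star,v)$. Splitting $R_i$ according to membership of $O_i$, we get
\[
C\;\leq\;\sum_i\ell_i\,p(R_i\cap O_i)+\sum_{v\in V}p_v\sum_{i:\,v\notin O_i}\ell_i
\;\leq\;\tfrac12\,C+2\alpha\,c(\sigma^\star).
\]
Thus $C\leq4\alpha\,c(\sigma^\star)$.
\end{proof}

Each iteration visits a new vertex, so $m\leq n$. Proposition~\ref{prop:mdsp} and Theorem~\ref{th:greedy} with $\alpha=2$ now combine as follows.

\begin{corollary}\label{cor:eight}
With the parametric search as its subroutine, the greedy algorithm approximates the expanding search problem within a factor of $8$. It makes $O(n\log n)$ tests and $O(n^4\log n)$ arithmetic operations in total.
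\end{corollary}

\section{Discussion}\label{sec:discussion}

The proof of Theorem~\ref{th:greedy} uses the graph only once: whatever the optimal search has built by time $\tau$ can be added to the current greedy solution at a cost of at most $\tau$. The same lines therefore prove the factor four for min-sum set cover, where no better constant is possible unless $\mathrm{P}=\mathrm{NP}$ \citep{feige2004}.

We chose Lemma~\ref{lem:walk} for the brevity of its proof, and a faster routine can take its place. For lengths $\lambda'$ and penalties $\pi$, the algorithm of \citet{goemans1995} returns a tree $T$ such that
\[
\lambda'(T)+\gamma\,\pi(V\setminus V[T])\leq\gamma\bigl(\lambda'(T')+\pi(V\setminus V[T'])\bigr)\qquad\text{for all }T'\in\mathcal{T}(G),
\]
where $V[T]$ is the vertex set of $T$. With $\lambda'=\rho\lambda$, $\pi=p/\gamma$, and $T'=T^\star$, this is exactly~\eqref{eq:test}. The implementation of \citet{hegde2015}, on which the running time of \citet[Corollary~2]{hermans2019} rests, can thus be used here too. Apart from one shortest-path computation per iteration, we then need $O(n\log n)$ calls to it. Their bound is $O(n\log(nM))$ calls, where $M$ is the largest number in the input.

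\end{document}
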